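# Extending holomorphic sections of submersions with local sprays

Claude

*Autonomous unpublished manuscript*

## 1. Introduction and results.

This paper is concerned with the extension and approximation of holomorphic sections of a holomorphic submersion $h\colon Z\to X$. Following Gromov [Gro], Forstnerič and Prezelj ([FP], theorem 1.4) showed that over a Stein manifold these problems have only topological obstructions, provided that $h$ has a fiber-dominating spray on the whole preimage of each small open set in $X$. We prove that for a proper submersion it is enough to have sprays on small open sets *in $Z$*, and only near almost every point of each fiber. This condition is also necessary. We then show that it cannot be weakened to the Oka property of the fibers.

Throughout, $X$ and $Z$ are complex manifolds, the fibers $Z_x=h^{-1}(x)$ have dimension $n\ge1$, and $VT(Z)=\ker dh$.

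**Definition 1.** The submersion $h$ has the *Oka property* if the following holds. Let $S$ be a reduced Stein space, $S_0\subset S$ a closed complex subvariety, $K\subset S$ a compact holomorphically convex set, and $P_0\subset P$ compact Hausdorff spaces. Let $f_0\colon P\times S\to Z$ be continuous, with $h\circ f_0(p,\cdot)$ holomorphic for all $p$. Assume that $f_0(p,\cdot)$ is holomorphic on $S_0$ and on a fixed neighborhood of $K$ for all $p$, and on $S$ for $p\in P_0$. Then there is a homotopy $f_t$ with $h\circ f_t=h\circ f_0$ which is fixed on $(P_0\times S)\cup(P\times S_0)$, is holomorphic near $K$ and as close as desired to $f_0$ on $P\times K$, and is such that every $f_1(p,\cdot)$ is holomorphic. If $h$ is also a Serre fibration, it is an *Oka map*.

For $S=X$ and $h\circ f_0(p,\cdot)=\mathrm{id}$ this is the parametric Oka principle with approximation and interpolation of [FP].

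**Definition 2.** A *local spray* on an open set $V\subset Z$ is a finite collection of holomorphic maps $s_j\colon V\times\mathbf C\to Z$ such that $h(s_j(z,a))=h(z)$, $s_j(z,0)=z$, and the vectors $\partial_as_j(z,0)$ span $VT_z(Z)$ for each $z\in V$. We denote by $Z^\sharp$ the union of all open sets which carry a local spray.

The following is our main result.

**1.1 Theorem.** *For a proper holomorphic submersion $h\colon Z\to X$ the following are equivalent.*

*(a) $h$ is an Oka map.*

*(b) $Z^\sharp=Z$.*

*(c) For each $x\in X$ the set $Z_x\setminus Z^\sharp$ has zero $(2n-1)$-dimensional Hausdorff measure.*

*If the fibers are nonempty and connected, these are also equivalent to:*

*(d) Each point of $X$ has an open neighborhood $W$ which admits a fiber preserving holomorphic surjection $W\times\mathbf C^n\to h^{-1}(W)$.*

When $X$ is a point, theorem 1.1 is contained in the recent work of An, Du, Guo, Wang and Xie [ADGWX], which builds on [OAI] and does not require compactness. Du, Guo and Xie [DGX] proved that proper submersions with projective rationally connected fibers are Oka maps. This is a special case of (b)$\Rightarrow$(a), since deformations of very free rational curves give local sprays.

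For general submersions, Kusakabe [Ku2] characterized the Oka property by the existence of dominating sprays over all holomorphic maps from convex sets, of every dimension, into the preimages of small open sets in $X$. We construct these sprays from data near single points, and then apply his theorem.

**1.2 Corollary.** *A proper holomorphic submersion $h\colon Z\to X$ is an Oka map in each of the following cases.*

*(i) There is a closed complex subvariety $\Sigma\subset Z$, nowhere dense in each fiber, such that $Z\setminus\Sigma\to X$ admits fiber-dominating sprays over small open sets in $X$.*

*(ii) There are an Oka map $Z'\to X$ and a holomorphic surjection $Z'\to Z$ over $X$.*

*Example 1.* Unlike the result of [ADGWX], theorem 1.1 fails without properness. Let $\Omega\subsetneq\mathbf C^2$ be a Runge Fatou–Bieberbach domain, $\Delta$ the open unit disc, and
$$Z=(\mathbf C\times\Omega)\cup(\Delta\times\mathbf C^2)\to\mathbf C .$$
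Every fiber is biholomorphic to $\mathbf C^2$, and $Z^\sharp=Z$. A global holomorphic section maps the circle $b\Delta$ into $\Omega$, and hence it maps $0$ into $\Omega$. On the other hand, there is a continuous section through every point of $\{0\}\times\mathbf C^2$. ♠

For submersions which need not be proper, points must be replaced by local sections.

**1.3 Theorem.** *A holomorphic submersion $h\colon Z\to X$ is an Oka map if and only if each point of $X$ is the center of a closed coordinate ball $U$ with the following property. For every continuous map $f$ from a cube $[0,1]^k$ to $h^{-1}(\mathrm{Int}\,U)$ there is a continuous family $\sigma_q$, $q\in[0,1]^k$, of holomorphic sections over a neighborhood of $U$ such that $\sigma_q$ passes through $f(q)$ and some neighborhood of $\sigma_q(U)$ carries a local spray.*

Our hypotheses are imposed over all of $X$, whereas [FP] needs no spray over $K$. Since Kusakabe's criterion is local on $X$, the Oka property also holds if our hypothesis is satisfied near some points of $X$ and that of [FP] near all the others.

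The fibers of an Oka map are Oka manifolds. Forstnerič asked whether every submersion with Oka fibers has the Oka property ([F1], question 1.3). There are counterexamples with noncompact fibers ([FL1], example 6.6), while the answer is positive for families of tori [Lar] and of rationally connected manifolds [DGX]. We show that it is negative for proper submersions in general.

**1.4 Theorem.** *There exist proper holomorphic submersions $h\colon Z\to X$ whose fibers are complex tori blown up at one point, and hence Oka manifolds, of each of the following two kinds.*

*(i) $X$ is the Siegel upper half space of any degree $n\ge2$, the fibers are projective, and some section over a two-point set $X_0\subset X$ extends to $X$ continuously but not holomorphically.*

*(ii) $X=\mathbf C$, $n=2$ and $Z^\sharp=\emptyset$. Thus $h$ is not an Oka map over any nonempty open set.*

The dimensions in (ii) are the smallest possible. Wu and Zhou [WZ] recently used blowups of abelian varieties to construct families with both Oka and non-Oka fibers. In theorem 1.4 all fibers are Oka, and the obstruction comes from the variation of the periods.

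The difficulty in theorem 1.1 is that approximation produces sections with large derivatives, and these do not lie in the domain of any given local spray. If one simply treats $x\in X$ as a parameter in the proof for a single fiber, its range shrinks at each step.

In sect. 2 we introduce a class of families of sections over a *fixed* ball which is preserved by all our constructions. Sections 3 and 4 contain an attaching lemma and an Oka–Weil theorem for this class. The main new step is in sect. 5, where an arbitrary holomorphic map into $Z$ is shown to factor through such a family. Theorems 1.1 and 1.3 are proved in sect. 6, and theorem 1.4 in sect. 7.

## 2. Admissible families of sections.

In sections 2–5 we fix a closed ball $U$ in a coordinate chart of $X$. A *box* in $\mathbf C^m=\mathbf R^{2m}$ is a product of $2m$ compact intervals, some of which may be points. We write $Q_r=[-r,r]^{2m}$ in any dimension $m$.

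A *family* on a set $K\subset\mathbf C^m$ is a holomorphic map $H$ from an open neighborhood of $U\times K$ in $X\times\mathbf C^m$ to $Z$ such that $h(H(x,y))=x$. Families with values in $Z\times\mathbf C$ are defined likewise. A *substitution* on $K$ is a holomorphic map from such a neighborhood to some $\mathbf C^l$.

We usually omit the variable $x$. Thus $H\circ\varphi$ means $H(x,\varphi(x,y))$. Estimates and inclusions are to hold for all $x\in U$, and an identity on $K$ is to hold near $U\times K$. A family or substitution is *submersive at $y_0$* if for each $x\in U$ its differential in $y$ at $y_0$ maps onto the tangent space of the fiber, resp. onto $\mathbf C^l$.

**2.1 Lemma.** *Let $\chi$ be a family or a substitution which is submersive at $y_0$, and let $K$ be a sufficiently small box with $y_0\in\mathrm{Int}\,K$. Let $\chi'$ be a map of the same kind on $K\times\{0\}\subset\mathbf C^m\times\mathbf C^k$. If $\chi'(\cdot,0)$ is sufficiently close to $\chi$ on $K$, then $\chi'=\chi\circ\psi$ for a substitution $\psi$ on $K\times\{0\}$, with $\psi(\cdot,0)$ as close to the identity as desired.*

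*Proof.* Near $U$, holomorphic vector bundles are trivial and surjections between them split. Hence there is a holomorphic matrix $J(x)$ such that $\partial_y\chi(x,y_0)J(x)$ is an isomorphism. Solve $\chi(y+Ja)=\chi'(y,v)$ for small $a$ by the inverse function theorem, and set $\psi=y+Ja$. ♠

**Definition 3.** A family $H$ has *level $0$ at $y_0$* if $H=s\circ\chi$ on $\{y_0\}$, where $s\colon V\times\mathbf C\to Z$ belongs to a local spray and $\chi$ is a family with values in $V\times\mathbf C$ which is submersive at $y_0$.

It has *level $\le k+1$ at $y_0$* if it has level $\le k$ there, or if $H=H'\circ\varphi$ on $\{y_0\}$, where

- $H'$ is a family on a box $D\times L\subset\mathbf C\times\mathbf C^l$ which has level $\le k$ at all points of $bD\times L$, and
- $\varphi$ is a substitution, submersive at $y_0$, with $\varphi(y_0)\in\mathrm{Int}(D\times L)$.

A family is *admissible* on $K$ if it has finite level at each point of $K$.

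Having level $\le k$ is an open condition on $y_0$. Hence a family which is admissible on a box has bounded level on a larger box. This gives:

**(A)** *If $H$ is admissible on a box $K$, and $\varphi$ is submersive at $y_0$ with $\varphi(y_0)\in K$, then $H\circ\varphi$ is admissible at $y_0$.*

It is essential here that $\varphi$ may depend on $x$. By (A) we may also add dummy variables, and translate or permute the variables.

We call an open set $V\subset Z$ *$U$-admissible* if a family $H$ is admissible at $y_0$ whenever it is submersive at $y_0$, satisfies $H(y_0)\in V$, and is independent of one of its variables $y_j$.

**(B)** *An open set which carries a local spray is $U$-admissible.*

Indeed, add the map $s(z,a)=z$ to the spray and take $\chi=(H,y_j)$.

**Definition 4.** A family $H$ is *flexible* on a box $K\subset\mathbf C^m$ if it is defined on a box $K'$, with $K\subset\mathrm{Int}\,K'$, for which the following holds. For every $\epsilon>0$ and every $Q_R\supset K'$ there are $k\ge0$, an admissible family $G$ on $Q_R\times\{0\}\subset\mathbf C^m\times\mathbf C^k$, and a substitution $\psi$ on $K'\times\{0\}$ such that
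$$G=H\circ\psi\ \text{ on }K'\times\{0\},\qquad|\psi(y,0)-y|<\epsilon\quad(y\in K').\tag{2.1}$$

The box $K'$ does not depend on $\epsilon$ and $R$, and it may be shrunk around $K$. The additional variables range over a neighborhood of $0$ whose size is irrelevant.

## 3. Attaching lemma for admissible families.

The following is a variant of proposition 4.1 in [FP].

**3.1 Lemma.** *Let $K\subset\mathbf C^m$ be a box covered by open sets $A$ and $B$, and let $Q_r\subset\mathbf C^l$. Let $\Gamma$ be either empty or the graph $\{(g(y),y):y\in E\cap(A\cup B)\}$ of a holomorphic map $g$ into $U$, where $E\subset\mathbf C^m$ is a complex linear subspace. For each $\epsilon>0$ there is a $\delta>0$ with the following property.*

*Let $F_A$ and $F_B$ be admissible families on $A\times Q_{2r}\times\{0\}$ resp. $B\times Q_r\times\{0\}$ in $\mathbf C^m\times\mathbf C^l\times\mathbf C^k$, for any $k$. Let $\gamma$ be a substitution on $(A\cap B)\times Q_r\times\{0\}$ such that*
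$$F_B(y,w,v)=F_A(y,\gamma(y,w,v),v),\qquad|\gamma(y,w,0)-w|<\delta,$$
*and $\gamma(y,0,0)$ vanishes on $\Gamma$. Then there are open sets $A'\subset A$, $B'\subset B$ covering $K$, substitutions $\alpha,\beta$, and an admissible family $G$ on $K\times\{(0,0)\}$ such that*
$$G=F_A(y,\alpha(y,w,v),v)\quad(y\in A'),\qquad G=F_B(y,\beta(y,w,v),v)\quad(y\in B').$$
*For $w=v=0$ the maps $\alpha,\beta$ have norm less than $\epsilon$, vanish on $\Gamma$, and have invertible derivatives in $w$.*

*Proof.* Choose a smoothly bounded strongly convex domain $\Omega\supset K$ whose closure is covered by open sets $A_1\Subset A$, $B_1\Subset B$. Put $A'=A_1\cap\Omega$, $B'=B_1\cap\Omega$ and $C=A'\cap B'$.

Take a smooth function $\kappa$ which equals $0$ near $\overline\Omega\setminus B_1$ and $1$ near $\overline\Omega\setminus A_1$, and a sup-norm bounded linear solution operator $T$ for $\bar\partial$ on $\Omega$. As in [FP], lemma 3.2, the formulas
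$$\mathcal Ac=\kappa c-T(c\,\bar\partial\kappa),\qquad\mathcal Bc=(\kappa-1)c-T(c\,\bar\partial\kappa)$$
define bounded linear operators from $H^\infty(C)$ to $H^\infty(A')$ resp. $H^\infty(B')$, with $\mathcal Ac-\mathcal Bc=c$.

Set $e=\gamma-w$. By compactness the hypotheses on $\gamma$ hold for $y\in\overline C$, $w\in Q_r$ and all $(x,v)$ near $U\times\{0\}$. For such $(x,v)$ and for $w\in Q_{r/2}$ consider the equation
$$c=e(\,\cdot\,,w+\mathcal Bc,v)$$
in the closed $\delta$-ball of $H^\infty(C)^l$. By Cauchy's estimates the right hand side is a contraction when $\delta$ is small in terms of $r$, $l$ and $\|\mathcal B\|$. The solution is a uniform limit of iterates, so it is holomorphic in $(x,w,v)$.

The maps $a=w+\mathcal Ac$ and $b=w+\mathcal Bc$ satisfy $a=\gamma(y,b,v)$ on $C$, and hence $F_A(y,a,v)=F_B(y,b,v)$ there. Both are $O(\delta)$-close to the identity in $w$, so they are biholomorphic in $w$ near $Q_{r/4}$. For $v=0$ they have unique zeros $w_A(x,y)$ and $w_B(x,y)$ in $Q_{r/4}$, of size $O(\delta)$.

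Since $\gamma(y,0,0)$ vanishes on $\Gamma$, these zeros agree at the points of $\Gamma$ over $C$. They therefore define a holomorphic map $w_*$ on $E\cap\Omega$. After shrinking $\Omega$ around $K$, independently of $\delta$, we can extend $w_*$ holomorphically to $\Omega$ with a bound $O(\delta)$ ([FP], lemma 3.1). If $\Gamma=\emptyset$ we take $w_*=0$.

Now set $\alpha=a(y,w+w_*(y),v)$ and $\beta=b(y,w+w_*(y),v)$. The resulting family $G$ is admissible by (A), applied to the boxes $\{y\}\times Q_r\times\{0\}$. ♠

## 4. An Oka–Weil theorem for admissible families.

**4.1 Theorem.** *A family which is admissible on a box is flexible on that box.*

The proof adapts ideas from the case of a single manifold. Passing from one map to another across a strip by a Runge function appears in [Ku1], and the use of radial arcs comes from [AF]. The combination of planar extension, polynomial source coordinates and propagation from the boundary of a disc is due to [OAI] and [ADGWX]. We need in addition that $U$ stays fixed and that the approximating families are again admissible, so we give complete proofs.

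**4.2 Lemma.** *Let $L_0\subset\mathrm{Int}\,L_1$ be boxes in $\mathbf C^l$ with $0\in L_0$. For all $R,\epsilon>0$ there is a polynomial automorphism $(T,Y)$ of $\mathbf C\times\mathbf C^l$ which is $\epsilon$-close to the identity on $\mathbf C\times L_0$ and satisfies*
$$Y(\eta)\in\max\{1,\epsilon|T(\eta)|\}\cdot L_1\qquad(\eta\in Q_R).$$

*Proof.* Let $\mu_i$ be the Minkowski functional of the $i$-th planar factor of $L_1$. Hilbert's lemniscate theorem gives a polynomial $p_i$ with $|p_i|<1$ on the $i$-th factor of $L_0$ and $|p_i|>1$ on $\{\mu_i\ge1\}$. Replacing $p_i$ by a power, we have $|p_i|\ge2\mu_i$ on $\{\mu_i\ge1\}$. Let $(T,Y)$ be the inverse of the triangular automorphism
$$\Theta(t,y)=\bigl(t+p_1(y_1)^N,\ y_1+p_2(y_2)^N,\ \dots,\ y_{l-1}+p_l(y_l)^N,\ y_l\bigr).$$
It tends to the identity uniformly on $\mathbf C\times L_0$ as $N\to\infty$.

If $\Theta(t,y)\in Q_R$ then, writing $y_0=t$, we have
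$$\mu_i(y_i)\le\max\{1,\,2^{-N}(2R+|y_{i-1}|)\}.$$
For large $N$, induction on $i$ gives $\mu_i(y_i)\le\max\{1,\epsilon|t|\}$. ♠

**4.3 Lemma.** *A family which has level $0$ at a point is flexible at that point.*

*Proof.* Let the point be $0$, and write $H=s\circ\chi$ with $\chi=(z,a)$. Let $s_1,\dots,s_q$ be the local spray on $V$ to which $s$ belongs.

Choose $J$ as in the proof of lemma 2.1 so that $z_0(w)=z(Jw)$ is biholomorphic in $w\in\mathbf C^n$ near $0$. The composition of $s_1,\dots,s_q$, started at $z(0)$, is submersive at $0\in\mathbf C^q$. Hence there are substitutions $b_1,\dots,b_q$, vanishing at $y=0$, such that the families
$$z_0(y,w)=z_0(w),\qquad z_i(y,w)=s_i\bigl(z_{i-1}(y,w),b_i(y)\bigr)\quad(1\le i\le q)$$
satisfy $z_q(y,0)=z(y)$. Put $s_{q+1}=s$ and $b_{q+1}=a$.

Fix $r>0$ so small that $z_0,\dots,z_q$ are defined on $Q_r\times Q_{2r}$, have values in $V$, and are biholomorphic in $w$, and that $a$ is defined on $Q_r$. Fix a box $K'\subset\mathrm{Int}\,Q_{r/4}$ around $0$ to which lemma 2.1 applies for $\chi$.

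Let $Q_R\supset K'$ and a small $\epsilon>0$ be given, and put $t_0=4q+4$. Apply lemma 4.2 with $L_0=K'$, $L_1=Q_{r/4}$ and the cube $Q_{R+1+t_0}$. The entire function $\lambda(t)=\int_0^1e^{-2\epsilon tu}\,du$ satisfies $|\lambda(t)|\max\{1,\epsilon|t|\}\le1$ for $\mathrm{Re}\,t\ge0$. For $\eta\in Q_{R+1}$ set
$$t=T(t_0,\eta),\qquad y=\lambda(t)\,Y(t_0,\eta).$$
Then $y\in Q_{r/2}$ whenever $\mathrm{Re}\,t\ge0$. On $K'$ we have $(t,y)\to(t_0,\eta)$ uniformly as $\epsilon\to0$.

Cover $\mathrm{Int}\,Q_{R+1}$ by its open subsets
$$A_0=\{\mathrm{Re}\,t<1\},\qquad A_i=\{|\mathrm{Re}\,t-4i|<1\},$$
$$B_i=\{4i-4<\mathrm{Re}\,t<4i\},\qquad B_{q+1}=\{\mathrm{Re}\,t>4q\},$$
where $1\le i\le q$. The unions $A=\bigcup A_i$ and $B=\bigcup B_i$ are disjoint unions.

By Runge's theorem there are polynomials $\tau_i(t)$ which, on a disc containing all the values of $t$, are as close as we wish to $0$ for $\mathrm{Re}\,t\le4i-3$ and to $1$ for $\mathrm{Re}\,t\ge4i-1$. With an additional variable $v\in\mathbf C$ define
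$$F_A=z_i(y,w)\ \text{ on }A_i,\qquad F_B=s_i\bigl(z_{i-1}(y,w),\,\tau_i(t)b_i(y)+v\bigr)\ \text{ on }B_i .$$
Both have level $0$ as families in $(\eta,w,v)$.

For $v=0$ they are as close as we wish over $A\cap B$, and $F_A$ is biholomorphic in $w$. Hence they are related by a transition map $\gamma$ as in lemma 3.1. Note that $A$ and $B$, and therefore $\delta$, were fixed before the $\tau_i$. We obtain an admissible family $G$ on $Q_R\times\{0\}$.

Since $K'\subset B_{q+1}\setminus A$, on $K'\times\{0\}$ we have $G=s\circ\chi'$ with
$$\chi'=\bigl(z_q(y,\beta),\ \tau_{q+1}(t)a(y)+v\bigr).$$
For $w=v=0$ this is as close as we wish to $\chi(\eta)$. Lemma 2.1 gives $\chi'=\chi\circ\psi$, and (2.1) follows. ♠

**4.4 Lemma.** *Let $H$ be admissible on a box $D\times L\subset\mathbf C\times\mathbf C^l$ and flexible on $\{t\}\times L$ for each $t\in bD$. Then $H$ is flexible on $D_0\times L$ for every box $D_0\subset\mathrm{Int}\,D$.*

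*Proof.* We may assume that $0\in D_0$ and $0\in L$. By compactness we can divide $bD$ into at least three arcs $I_j$, with endpoints $t_j$, and find a box $L_1$ with $L\subset\mathrm{Int}\,L_1$, such that the following holds: $H$ is admissible on $D\times L_1$, and each $I_j\times L_1$ lies in the interior of a box $K_j$ on which (2.1) can be achieved for all $R$ and $\epsilon$. Choose $r>0$ such that both properties persist when $Q_{3r}$ is added to $D\times L_1$ and to $I_j\times L_1$.

Fix a box $K'=D_1\times L_0\subset\mathrm{Int}(D\times L_1)$ which contains $D_0\times L$ in its interior.

Given $Q_R\supset K'$, take $(T,Y)$ from lemma 4.2, with $\epsilon$ so small that $T(K')\subset D$ and $\epsilon|t|\le1$ on $2D$. Choose $M>2$ with $T(Q_R)\subset M\cdot D$, and put
$$S=D\cup\bigcup_j\,[1,M]\,t_j,\qquad\Sigma=Q_R\cap T^{-1}(S).$$
Let $\rho_0\colon S\to D$ be the radial retraction. Let $\lambda_0\colon S\to[0,1]$ be continuous, equal to $1$ on $D$ and to $0$ outside $2D$. The map $\Lambda_0=(\rho_0(T),\lambda_0(T)Y)$ sends $\Sigma$ into $D\times L_1$. By Mergelyan's theorem on $S$ we can approximate it on $\Sigma$ by a polynomial map $\Lambda$. In particular $\Lambda$ is close to the identity on $K'$.

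Let $C_j=\{\mu t:\mu>1,\ t\in I_j^\circ\}$, where $I_j^\circ$ is the open arc, and let $B_j=T^{-1}(C_j)\cap\mathrm{Int}\,Q_{R+1}$. These open sets are disjoint and cover $Q_R\setminus\Sigma$. Moreover, $\Lambda_0(\Sigma\cap\overline{B_j})\subset I_j\times L_1$. Hence $\Sigma$ has an open neighborhood $A$ such that $H$ is admissible on $\Lambda(A)+Q_{2r}$ and $\Lambda(A\cap B_j)+Q_r\subset K_j$.

Let $\delta$ be given by lemma 3.1 for $A$ and $B=\bigcup B_j$. Choose $G_j,\psi_j$ as in (2.1) on $K_j$, with error less than $\delta$ and with a cube containing $\Lambda(Q_{R+1})+Q_r$. We may assume that they all have the same additional variables $v$. Set
$$F_A=H(\Lambda(\eta)+w),\qquad F_B=G_j(\Lambda(\eta)+w,v)\ \text{ on }B_j.$$
These families are admissible by (A). On $A\cap B_j$ they have the transition map $\gamma=\psi_j(\Lambda+w,v)-\Lambda$.

Lemma 3.1 gives an admissible family $G$ on $Q_R\times\{0\}$. Since $K'\cap B=\emptyset$, we have $G=H\circ(\Lambda+\alpha)$ on $K'\times\{0\}$. For $w=v=0$ the map $\Lambda+\alpha$ is as close to the identity as we wish. ♠

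**4.5 Lemma.** *If $H$ is flexible on a box $K$, and $\varphi$ is submersive at $y_0$ with $\varphi(y_0)\in K$, then $H\circ\varphi$ is flexible at $y_0$.*

*Proof.* Let $K'$ be as in definition 4. Fix a box $K_1$ around $y_0$ as in lemma 2.1, with $\varphi(K_1)\subset\mathrm{Int}\,K'$. Approximate $\varphi$ on $U\times K_1$ by a polynomial map $\tilde\varphi$ in $(x,y)$.

Given $R$, choose $G,\psi$ as in (2.1) for a cube containing $\tilde\varphi(Q_R)$. By (A) the family $G(\tilde\varphi(y)+w,v)$ is admissible on $Q_R\times\{0\}$. On $K_1\times\{0\}$ it equals $H\circ\varphi'$, where $\varphi'=\psi(\tilde\varphi+w,v)$. For $w=v=0$ the map $\varphi'$ is close to $\varphi$, so lemma 2.1 completes the proof. ♠

*Proof of theorem 4.1.* Suppose first that $H$ is admissible and flexible at each point of an open set $O$. Then $H$ is flexible on every box $K\subset O$. This follows by induction on the number of planar factors of $K$ which are not points: write $K=D_0\times L$ with $D_0$ not a point, enlarge $D_0$ slightly to $D$, and apply lemma 4.4.

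It remains to show that a family of level $\le k$ at a point is flexible there. For $k=0$ this is lemma 4.3. Assume it for $k$, and let $H'\circ\varphi$ and $D\times L$ be as in definition 3.

The family $H'$ has level $\le k$ near $bD\times L$. By the first paragraph it is flexible on $\{t\}\times L$ for $t\in bD$. It is also admissible on $D\times L$, as we see by enlarging $L$ slightly and using the identity substitution in definition 3. By lemma 4.4 it is flexible on a box $D_0\times L$ which contains the compact set $\varphi(U\times\{y_0\})$. Now apply lemma 4.5. ♠

## 5. Extending a lifting to an admissible family.

A holomorphic map $f$ into $Z$ can be viewed as a section over the graph of $g=h\circ f$. We now extend it from this graph to an admissible family. No spray on a neighborhood of the whole image of $f$ is assumed.

**5.1 Theorem.** *Let $Q\subset\mathbf C^m$ be a box with nonempty interior and $E\subset\mathbf C^m$ a complex linear subspace which meets $Q$. Let $f$ be a holomorphic map from a neighborhood of $Q\cap E$ in $E$ to $h^{-1}(\mathrm{Int}\,U)$, and put $g=h\circ f$. Assume that there is a continuous family $\sigma_q$, $q\in Q\cap E$, of holomorphic sections over a neighborhood of $U$ such that $\sigma_q(g(q))=f(q)$ and each $\sigma_q(U)$ lies in a $U$-admissible open set. Then there is an admissible family $H$ on $Q\times\{0\}$ such that*
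$$H(g(y),y,0)=f(y)\qquad\text{for all $y\in E$ near }Q\cap E .$$

*Proof.* We first treat the $2m$ real coordinates on $Q$ as independent complex variables, and then eliminate them one at a time.

Let $e_1,\dots,e_{2m}$ be the standard real basis of $\mathbf C^m$, so that $Q=\sum I_ie_i$ for some intervals $I_i$. For $0\le j\le2m$ define
$$K_j=\Bigl(\sum_{i\le j}I_ie_i\Bigr)\times I_{j+1}\times\dots\times I_{2m}\subset\mathbf C^m\times\mathbf C^{2m-j},\qquad\ell_j(y,p)=y+\sum_{i>j}p_ie_i .$$
Then $\ell_j(K_j)=Q$. Put $E_j=\ell_j^{-1}(E)$, and let $\Gamma_j$ be the set of points $(g(\ell_j\eta),\eta)$ with $\eta\in E_j$ near $K_j$. We prove the following by induction on $j$. The case $j=2m$ is the theorem.

$(P_j)$ *There is an admissible family $H$ on $K_j\times\{0\}$ such that, at each point $(x,\eta,0)$ of $\Gamma_j\times\{0\}$, it takes the value $f(\ell_j\eta)$ and is a submersion into the fiber $Z_x$.*

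*The case $j=0$.* Using a retraction of $Q$ onto $Q\cap E$, we regard $\sigma_p$ as defined for all $p\in I=\prod I_i\subset\mathbf R^{2m}$. By a theorem of Forstnerič and Wold [FW], for a continuous family of holomorphic sections near $U$, with parameters in a compact subset $I$ of $\mathbf R^{2m}$, the set $\{(\sigma_p(x),p):x\in U,\ p\in I\}$ has a Stein neighborhood $\mathcal W$ in $Z\times\mathbf C^{2m}$.

Choose a holomorphic embedding $\iota\colon\mathcal W\to\mathbf C^N$. The fiberwise Docquier–Grauert theorem (see the proof of proposition 1.3 in [FP]) gives a holomorphic map $\pi(x,p,\zeta)\in Z_x$ such that
$$\pi(h(z),p,\iota(z,p))=z\qquad((z,p)\in\mathcal W).$$
It is defined, and is a submersion in $\zeta$, near all these points. By Taylor expansion in $x$ and the Weierstrass theorem in $p$, we approximate $\iota(\sigma_p(x),p)$ on $U\times I$ by a polynomial map $c(x,p)$.

For $\eta=(y,p)\in E_0$ near $K_0$ put
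$$u(\eta)=\iota(f(\ell_0\eta),p)-c(g(\ell_0\eta),p).$$
This map is small on $E_0\cap K_0$. Extend it holomorphically to a convex neighborhood of $K_0$. Let $l_i$ be linear forms defining $E_0$, and let $l_i^*$ be the forms with conjugate coefficients. The function $\exp(-k\sum l_il_i^*)$ equals $1$ on $E_0$ and $\exp(-k\sum|l_i|^2)$ on $K_0$. After multiplying $u$ by it for a large $k$, we may assume that $u$ is small on all of $K_0$. Set
$$H(x,\eta,v,v')=\pi\bigl(x,p,\,c(x,p)+u(\eta)+v\bigr),$$
where $v\in\mathbf C^N$ and $v'$ is a dummy variable.

This family is submersive and has the required values on $\Gamma_0$. For $\eta=(0,p)\in K_0$ the section $H(\cdot,\eta,0,0)$ is close to $\sigma_p$, uniformly in $p$. By compactness of $I$ it lies in a $U$-admissible set if the approximations are close enough. This proves $(P_0)$.

*The inductive step.* Let $H$ satisfy $(P_{j-1})$. Write its variables as $\zeta=(y,s,p,v)$, where $s=p_j$, and put $\nu=(-e_j,1,0,0)$. Translation in the direction $\nu$ does not change $\ell_{j-1}$. Hence it locally preserves $\Gamma_{j-1}\times\{0\}$ and the values of $H$ on it.

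The kernel of $\partial_\zeta H$ is a coherent sheaf, and near $\Gamma_{j-1}\times\{0\}$ it is a vector subbundle. Cartan's Theorem B therefore gives a holomorphic vector field $\xi(x,\zeta)$ in the $\zeta$-directions, defined near $U\times K_{j-1}\times\{0\}$, such that $\partial_\zeta H\cdot\xi=0$ everywhere and $\xi=\nu$ on $\Gamma_{j-1}\times\{0\}$. For small $d$ its flow satisfies
$$H\circ\theta_d=H,\qquad\theta_d(\zeta)=\zeta+d\nu\ \text{ at the points of }\Gamma_{j-1}\times\{0\}.\tag{5.1}$$

By theorem 4.1, $H$ is flexible on $K_{j-1}\times\{0\}$. Take the box $K'$ of definition 4 so small that $H$ is admissible on it and that $(P_{j-1})$ and (5.1) hold near it. Fix a box $K''\subset\mathrm{Int}\,K'$ which contains $K_{j-1}\times\{0\}$ in its interior.

For $\eta=(y,p)\in\mathbf C^m\times\mathbf C^{2m-j}$ and $s\in I_j$ put
$$\Pi_s(\eta)=(y-se_j,\,s,\,p,\,0).$$
Then $\ell_{j-1}\circ\Pi_s=\ell_j$ and $\Pi_{s+d}=\Pi_s+d\nu$. Let $t(\eta)$ be the complex linear function whose real part is the $e_j$-coordinate of $y$. The map $\Pi_s$ sends $K_j\cap\{\mathrm{Re}\,t=s\}$ into $K_{j-1}\times\{0\}$.

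Divide $I_j$ by points $s_0<\dots<s_M$ into intervals of a small length $d$. Take a small convex neighborhood $O$ of $K_j$ and a small $r>0$, and put
$$A_i=O\cap\{|\mathrm{Re}\,t-s_i|<d/3\},\qquad B_i=O\cap\{s_{i-1}<\mathrm{Re}\,t<s_i\}.$$
The disjoint unions $A=\bigcup A_i$ and $B=\bigcup B_i$ cover $K_j$. Define
$$F_A=H(\Pi_{s_i}(\eta)+w)\qquad(\eta\in A_i,\ w\in Q_{2r}),$$
$$\zeta^-=\Pi_{s_{i-1}}(\eta)+w,\qquad\zeta^+=\theta_{-d}\bigl(\Pi_{s_i}(\eta)+w\bigr)\qquad(\eta\in B_i,\ w\in Q_r).$$
For small $d$, $O$ and $r$, the points $\zeta^\pm$ and the arguments of $H$ lie in $K''$.

By (5.1), $F_A$ equals $H(\zeta^-)$ on $A_{i-1}\cap B_i$ and $H(\zeta^+)$ on $A_i\cap B_i$. The decisive property, which also follows from (5.1), is
$$\zeta^-=\zeta^+\quad\text{at the points of $\Gamma_j$, for }w=0.\tag{5.2}$$
It allows us to move arbitrarily far along the complex line through $\zeta^-$ and $\zeta^+$ without changing the values on $\Gamma_j$.

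Let $\delta$ be given by lemma 3.1 for $K_j$, $A$, $B$, $r$ and $\Gamma_j$. By Runge's theorem choose polynomials $\tau_i(t)$ which are close to $0$ on $A_{i-1}\cap B_i$ and to $1$ on $A_i\cap B_i$. Next choose $R$ such that $(1-\tau_i)K'+\tau_iK'\subset Q_R$ on $B_i$ for all $i$. Finally choose $G,\psi$ as in (2.1) for this $R$ and a small $\epsilon$.

By the inverse function theorem there is a substitution $\chi$ on $K''$, close to the identity and with values in $K'$, such that $\psi(\chi(\zeta),0)=\zeta$. Thus $G(\chi(\zeta),0)=H(\zeta)$. With new variables $u$ and $v'$, the latter being the additional variables of $G$, define on $B_i$
$$\omega=(1-\tau_i)\chi(\zeta^-)+\tau_i\chi(\zeta^+)+u,\qquad F_B=G(\omega,v').$$
Both $F_A$ and $F_B$ are admissible by (A). They are related by the transition map
$$\gamma=\begin{cases}\psi(\omega,v')-\Pi_{s_{i-1}}(\eta)&\text{on }A_{i-1}\cap B_i,\\[2pt]\theta_d\bigl(\psi(\omega,v')\bigr)-\Pi_{s_i}(\eta)&\text{on }A_i\cap B_i.\end{cases}$$
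For $u=v'=0$ the point $\omega$ is close to $\zeta^-$ in the first case and to $\zeta^+$ in the second. Hence $\gamma$ is well defined, and it is $\delta$-close to $w$ if the $\tau_i$ and $\epsilon$ were suitably chosen.

On $\Gamma_j$, for $w=u=v'=0$, property (5.2) gives $\omega=\chi(\zeta^-)$. Consequently $\gamma$ vanishes there, and both $F_A$ and $F_B$ are submersions with the value $f(\ell_j\eta)$. The family furnished by lemma 3.1 therefore satisfies $(P_j)$. ♠

## 6. Proof of theorems 1.1 and 1.3 and of corollary 1.2.

We use the following theorem of Kusakabe ([Ku2], theorem 1.3).

*Suppose that $X$ has an open cover with the following property. Whenever $f$ is a holomorphic map from a neighborhood of a compact convex set $K\subset\mathbf C^k$ to $Z$, and $h(f(K))$ lies in a member of the cover, there are a neighborhood $O$ of $K$ and a holomorphic map $s\colon O\times\mathbf C^N\to Z$ such that $s(y,0)=f(y)$, $h(s(y,w))=h(f(y))$, and $s(y,\cdot)$ is a submersion into the fiber at $w=0$. Then $h$ has the Oka property.*

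**6.1 Proposition.** *Let $U$ be a closed coordinate ball with the property in theorem 1.3, except that $\sigma_q(U)$ is only required to lie in a $U$-admissible open set. Then Kusakabe's condition holds over $\mathrm{Int}\,U$.*

*Proof.* We first prove an approximation statement. Let $K\subset L\subset\mathbf C^k$ be compact convex sets, $g$ a holomorphic map from a neighborhood of $L$ to $\mathrm{Int}\,U$, and $f$ a holomorphic lifting of $g$ near $K$.

Enclose $K$ in a convex polytope contained in the domain of $f$. This gives a complex linear injection $\iota\colon\mathbf C^k\to\mathbf C^m$ and a box $Q$ with nonempty interior such that $\iota^{-1}(Q)$ contains $K$ and lies in the domain of $f$. Since $\iota^{-1}(Q)$ is homeomorphic to a cube, theorem 5.1 applies with $E=\iota(\mathbf C^k)$. It gives an admissible family $H$ on $Q\times\{0\}$ with $f(y)=H(g(y),\iota y,0)$.

By theorem 4.1 we can approximate $H(\cdot,\cdot,0)$, uniformly on $U\times Q$, by a family $G$ on a cube containing $\iota(L)$. Then $G(g(y),\iota y)$ is a holomorphic lifting of $g$ near $L$ which approximates $f$ on $K$.

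Now let $f$ and $K$ be as in Kusakabe's condition, and let $K_1$ be a small compact convex neighborhood of $K$. The graph of $f$ has a Stein neighborhood [Siu]. Flows of vertical vector fields on it give a lifting $F_0(y,w)$ of $h(f(y))$, defined near $K_1\times Q_r\subset\mathbf C^k\times\mathbf C^n$, which is biholomorphic in $w$ and satisfies $F_0(y,0)=f(y)$.

Apply the approximation statement successively to the sets $K_1\times Q_{r+j}$, $j=0,1,\dots$, with summable errors in a complete metric on $Z$. The limit is a holomorphic lifting $F$ on $\mathrm{Int}\,K_1\times\mathbf C^n$ which is close to $F_0$ for $w\in Q_r$. The equation $F(y,w(y))=f(y)$ has a small holomorphic solution $w(y)$, and we take $s(y,w)=F(y,w(y)+w)$. ♠

*Proof of theorem 1.3.* Assume the condition. The Oka property follows from (B), proposition 6.1 and Kusakabe's theorem. A homotopy $g_t$ in $\mathrm{Int}\,U$ with $g_0=h\circ f$ lifts to $\sigma_q(g_t(q))$. Thus $h$ is a Serre fibration locally over $X$, and hence globally.

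Conversely, let $h$ be an Oka map, and let $U$ lie in a larger concentric open coordinate ball $U'$ with center $0$. Choose automorphisms $\phi_q$ of $U'$, continuous in $q$, with $\phi_q(0)=h(f(q))$. Since $h$ is a Serre fibration, they have a continuous family of liftings which send $0$ to $f(q)$. By the Oka property with $S_0=\{0\}$ these liftings $\tilde\phi_q$ can be chosen holomorphic. Put $\sigma_q=\tilde\phi_q\circ\phi_q^{-1}$.

By [Siu], each $\sigma_q(U)$ has a neighborhood with fibered coordinates $(x,w)\in U''\times\Delta^n$ in which $\sigma_q=0$; here $U''\supset U$ is an open ball. Let $e_j$ be the standard basis of $\mathbf C^n$. The maps $(x,w,a)\mapsto(x,w+ae_j)$, for $|a|\le1/4$, extend to continuous liftings of the projection $U''\times\frac12\Delta^n\times\mathbf C\to U''$. Approximating them by holomorphic liftings, with interpolation on $\{a=0\}$, gives a local spray near $\sigma_q(U)$. ♠

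*Proof of theorem 1.1.* Theorem 1.3 gives (a)$\Rightarrow$(b), and (b)$\Rightarrow$(c) is trivial.

(c)$\Rightarrow$(a). A proper submersion is a Serre fibration. It therefore suffices to verify the hypothesis of proposition 6.1 for small balls $U$ centered at a given point $x_0$.

Take $z\in Z_{x_0}$ and fibered coordinates $\Psi(x,\zeta)$ with $\Psi(x_0,0)=z$. A set of zero $(2n-1)$-dimensional measure in $\mathbf C^n$ meets almost every complex line through $0$ in a set of zero length [Shi]. Such a set misses the boundary of almost every square centered at $0$. After a linear change of $\zeta$ we thus find a box $D\times L\subset\mathbf C\times\mathbf C^{n-1}$, with $0$ in its interior, such that $\Psi(x_0,bD\times L)\subset Z^\sharp$.

For all small $U$, each set $\Psi(U\times\{\zeta\})$ with $\zeta\in bD\times L$ lies in the domain of a local spray. Hence $\Psi$, with a dummy variable added, has level $0$ at these points. Definition 3, with $\varphi=(\Psi^{-1}H,y_j)$, now shows that the coordinate neighborhood $\{\zeta\in\mathrm{Int}(D\times L)\}$ of $z$ is $U$-admissible. Therefore $Z_{x_0}$ is covered by finitely many open sets $V_i$ which are $U$-admissible for all small $U$.

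It remains to construct the sections. Cover $Z_{x_0}$ by finitely many fibered charts $O_i$ with convex fibers. Choose continuous functions $\kappa_i\colon Z\to[0,1]$ with compact support in $O_i$, such that the sets $W_i=\mathrm{Int}\{\kappa_i=1\}$ cover $Z_{x_0}$. For $z\in O_i$ let $\sigma^i_z$ be the section through $z$ which is constant in the chart.

Start with $\sigma_z=\sigma_z^1$ on $W_1$. If $\sigma_z$ has been defined for $z\in W_1\cup\dots\cup W_{i-1}$, replace it by
$$(1-\kappa_i(z))\,\sigma_z+\kappa_i(z)\,\sigma_z^i,$$
computed in the chart $O_i$. This makes no change where $\kappa_i=0$, and it extends the definition to $W_i$. After each step, $\sigma_z$ is a holomorphic section through $z$ over a ball of fixed radius around $h(z)$. It depends continuously on $z$ and has a uniform Lipschitz constant.

Since $h$ is proper, for small $U$ the sections $\sigma_z$, $z\in h^{-1}(U)$, are all defined near $U$, and each $\sigma_z(U)$ lies in some $V_i$. The family $\sigma_{f(q)}$ is as required.

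(a)$\Rightarrow$(d). Choose finitely many fibered charts, defined near $U\times Q_2$, such that the images of $U\times Q_1$ cover $h^{-1}(U)$. Translate the cubes $Q_2\subset\mathbf C^n$ along the first axis to make them disjoint. Their union $K$ is polynomially convex, and the charts together define a holomorphic lifting of the projection near $U\times K$.

Over a slightly larger open ball $U'$ the map $h$ is a trivial topological bundle with connected fiber, so this lifting extends continuously to $U'\times\mathbf C^n$. A sufficiently close holomorphic approximation maps $\mathrm{Int}\,U\times\mathbf C^n$ onto $h^{-1}(\mathrm{Int}\,U)$.

(d)$\Rightarrow$(c). More generally, let $\Phi\colon Z'\to Z$ be a holomorphic surjection over $X$, where $Z'\to X$ is a submersion with a local spray $\{s'_j\}$ near every point. If $\Phi$ is a submersion at some point over $z$, it has a local right inverse $\varphi$ near $z$, and the maps $\Phi(s'_j(\varphi(\cdot),a))$ form a local spray there.

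Thus $Z_x\setminus Z^\sharp$ consists of critical values of $\Phi|_{Z'_x}$. These lie in a countable union of complex submanifolds of dimension less than $n$, so (c) holds. ♠

*Proof of corollary 1.2.* In case (i), a local frame of the spray bundle gives a local spray, so $Z\setminus\Sigma\subset Z^\sharp$ and (c) holds. Case (ii) follows from theorem 1.3 and the proof of (d)$\Rightarrow$(c). ♠

## 7. Proper submersions with Oka fibers.

In this section we prove theorem 1.4. Let $n\ge2$, and let $\tau$ be a holomorphic $n\times n$ matrix function on $X$ with $\mathrm{Im}\,\tau$ invertible. Let $Z$ be the blowup of the family of tori $\mathbf C^n/(\mathbf Z^n+\tau\mathbf Z^n)$ along its zero section. Then $h\colon Z\to X$ is a proper submersion. Its fibers are tori blown up at a point, and these are Oka manifolds ([F2], sect. 6.4; see also [FL2]).

A holomorphic map from a convex domain to $Z$ determines a holomorphic map $F$ to $\mathbf C^n$, unique up to periods. Regarding $\tau$ as a function on the source, we write
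$$F=a+\tau b,\qquad\beta=(a,b)\in\mathbf R^{2n},\qquad L=dF-(d\tau)\,b=da+\tau\,db .$$
Here $\beta$ is the Betti map, whose rank is studied in [ACZ]. The map $L$ is complex linear. Over compact subsets of $X$ it differs from $d\beta$ by a real isomorphism which is bounded together with its inverse.

If $\beta(p)\in\mathbf Z^{2n}$, then $L(p)$ is the normal derivative at $p$ to the zero section. Since our map lifts to the blowup, $L(p)$ has rank at most one. (The same obstruction to lifting is used in [WZ].) Hence no point of $\mathbf Z^{2n}$ is the image of a regular point of $\beta$.

Suppose that $\|d^2\beta\|\le A$ on a ball of radius $\rho$, and that at its center $L$ is surjective with least singular value at least $\sigma$, where $\sigma\le A\rho$. By the inverse function theorem the regular points of $\beta$ cover a ball of radius $c\sigma^2/A$. It follows that
$$\sigma^2\le CA.\tag{7.1}$$
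Here and below, $c$ and $C$ denote positive constants which do not depend on $F$, unless stated otherwise.

*Proof of theorem 1.4 (i).* Let $X$ be the convex domain of symmetric matrices $\tau$ with $\mathrm{Im}\,\tau>0$. We show that the Betti maps of all holomorphic sections are locally uniformly Lipschitz.

We begin with an algebraic identity. Let $B$ be a variable linear map from symmetric matrices to $\mathbf C^n$, let $b\in\mathbf C^n$, and let $\Delta_I(B,b)$ be the $n\times n$ minors of the map $S\mapsto B(S)-Sb$. The map $S\mapsto Sb$ is surjective for $b\ne0$, so for $B=0$ the minors have no common zero except $b=0$.

By the Nullstellensatz and the graded Nakayama lemma, $\mathbf C[B,b]/(\Delta_I)$ is a finite $\mathbf C[B]$-module. Hence there are an integer $N\ge n$ and identities
$$P_k(B,b_k)=\sum_IQ_{k,I}(B,b)\,\Delta_I(B,b)\qquad(1\le k\le n),\tag{7.2}$$
where $P_k$ is homogeneous of degree $N$ and monic of degree $N$ in $b_k$, and $Q_{k,I}$ is homogeneous of degree $N-n$.

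Fix a closed ball $W\subset X$ of radius at most $1$, and take a holomorphic section with $\beta$ nonconstant. Let $\tau_1$ maximize $\mathrm{dist}(\tau,bW)^{2N+1}\|d\beta(\tau)\|$ on $W$. Put $\delta=\mathrm{dist}(\tau_1,bW)$ and $M=\|d\beta(\tau_1)\|$. Then $\|d\beta\|\le CM$ on the ball of radius $\delta/2$ around $\tau_1$.

Subtract $a(\tau_1)+\tau b(\tau_1)$ from $F$. This changes $\beta$ by a constant and affects neither $L$ nor (7.1). Now $|\beta|+|F|\le CM\delta$ on that ball. On the ball of radius $\delta/4$, Cauchy's estimates give
$$\|d^jF\|+\|d^j\beta\|\le C_jM\delta^{1-j}\qquad(j\ge0).\tag{7.3}$$

Since $a,b$ are real and $\bar\partial a=-\tau\bar\partial b$, some $b_k$ has a $\bar\partial$-derivative of size at least $cM$ at $\tau_1$ in some unit direction $e$. For a small constant $c_1<1/8$ consider the disc $\tau=\tau_1+c_1\delta\zeta e$, $|\zeta|\le1$. On it put
$$u=\frac{b_k}{M\delta},\qquad\Pi=\frac{P_k(dF,b_k)}{(M\delta)^N},\qquad\mathcal D=\frac1{u_{\bar\zeta}}\,\frac{\partial}{\partial\bar\zeta}.$$
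By (7.3) we have $|u_{\bar\zeta}|\ge c$, and the derivatives of $u$ of each order are bounded.

The function $\Pi$ is a monic polynomial of degree $N$ in $u$ with holomorphic coefficients, so $\mathcal D^N\Pi=N!$. Integrating by parts against a fixed test function gives $\sup|\Pi|\ge c$.

By (7.2) and (7.3), at some point of the disc a minor of $L$ has modulus at least $cM^n\delta^N$. Since $\|L\|\le CM$, the least singular value of $L$ at that point is at least $cM\delta^N$. Now (7.1), with $A=CM/\delta$ and $\rho=\delta/8$, gives $M\delta^{2N+1}\le C$.

By the choice of $\tau_1$, the Betti map of every holomorphic section is $C$-Lipschitz on the ball concentric with $W$ of half the radius. Take distinct points $\tau',\tau''$ in this ball with $C|\tau'-\tau''|<1/4$. Over them choose points of $Z$ whose Betti coordinates are at distance at least $1/2$ in $\mathbf R^{2n}/\mathbf Z^{2n}$. No holomorphic section passes through both. A continuous one does, since $h$ is a trivial smooth bundle with connected fiber. ♠

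*Proof of theorem 1.4 (ii).* Let $X=\mathbf C$, $n=2$, and
$$\tau(x)=iI+xJ,\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.$$
With $s=\mathrm{Im}\,x$ we have $(\mathrm{Im}\,\tau)^{-1}=(I-sJ)/(1+s^2)$.

Suppose that $Z^\sharp\ne\emptyset$. Restrict a suitable member of a local spray to a local section which avoids the exceptional divisor. We get a map $F(x,y)$ as above, holomorphic near $\{|x-x_0|\le r_0\}\times\mathbf C$, with $F_y(x_0,0)\ne0$. In what follows the constants may depend on $x_0$, $r_0$ and $F(\cdot,0)$.

Here $L=(F_x-Jb,\,F_y)$, so $\det L=\det(F_x,F_y)-b^TF_y$. We have $b=(\mathrm{Im}\,\tau)^{-1}\mathrm{Im}\,F$, and $v^TJ\bar v$ is purely imaginary for every $v\in\mathbf C^2$. Therefore
$$\Bigl|\frac{\partial\det L}{\partial\bar y}\Bigr|=\frac12\bigl|F_y^T(\mathrm{Im}\,\tau)^{-1}\overline{F_y}\bigr|\ge\frac{|F_y|^2}{2(1+s^2)}.\tag{7.4}$$

Let $M(r)$ be the maximum of $|F_y|$ on $W_r=\{|x-x_0|\le rr_0,\ |y|\le r\}$. Choose $r\in[0,1)$ which maximizes $(1-r)^{12}M(r)$, and put $\delta=1-r$ and $M=M(r)$. We claim that $M\delta^{12}\le C$, and we may assume that $M\ge1$.

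On $W_{r+\delta/2}$ we have $|F_y|\le CM$, and hence $|F|\le CM$. On $W_{r+\delta/4}$ this gives
$$\|L\|\le CM\delta^{-1},\qquad\|d^2\beta\|\le CM\delta^{-2},\qquad\|d^2\det L\|\le CM^2\delta^{-4}.$$
By (7.4), the differential of $\det L$ has norm at least $cM^2$ at some point of $W_r$. By Taylor's formula, $|\det L|\ge cM^2\delta^4$ at a point within a small multiple of $\delta^4$ from it. At this point the least singular value of $L$ is at least $cM\delta^5$, and (7.1) proves the claim.

Thus $|F_y(x_0,0)|\le M\delta^{12}\le C$. The same constant $C$ serves for $F(x,Ry)$ for every $R>0$. Hence $F_y(x_0,0)=0$, a contradiction. So $Z^\sharp=\emptyset$, and the last assertion follows from theorem 1.1. ♠
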